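\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathcal{P}}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\title{A Lyapunov function for two-layer neural networks\\ in Schr\"odinger eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the constrained Wasserstein gradient flow that trains an infinite-width two-layer neural network on the Schr\"odinger energy under an $L^2$ normalization. Dus and Ehrlacher proved that this flow is globally defined and that, under a support condition on the initial measure, its limit represents an eigenfunction whenever it exists.

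We give a short, self-contained proof of their theorem. It rests on one observation: the output weight of a neuron, multiplied by a cutoff of the limiting potential, is eventually nondecreasing along every characteristic. This inequality and the intermediate value theorem replace the barrier arguments, the sign separation theorem, the superposition principle and the relative homology of the original proof. The flow itself is obtained from a single ordinary differential equation in a Banach space. The density of the features is proved, and convergence of the measures can be relaxed to convergence of the represented function and of the Lagrange multiplier.
\end{abstract}

\section{Introduction}

The purpose of this work is to simplify the analysis, due to Dus and Ehrlacher~\cite{DE}, of a neural-network method for the eigenvalue problem
\begin{equation}\label{eq:eigen}
\left\{
\begin{aligned}
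-\Delta u+Wu&=\lambda u &&\text{in }\Omega:=[0,1]^d,\\
\partial_n u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
As in the Deep Ritz method~\cite{EYu}, the energy is minimized over a class of networks. Following~\cite{CB,DEPoisson}, the network has two layers and infinite width, so it is encoded by a probability measure $\mu_t$ on pairs $(a,\omega)$ of an output weight and a hidden parameter. The main theorem of~\cite{DE} concerns compactly supported initial measures whose support contains $(0,\omega)$ for every active hidden parameter $\omega$. It states that if the normalized gradient flow converges, then its limit represents a solution of~\eqref{eq:eigen}.

Each neuron follows a characteristic, that is, a solution of
\begin{equation}\label{eq:char}
\dot a=-\psi_t(\omega),\qquad \dot\omega=-a\,\nabla\psi_t(\omega),
\end{equation}
where the potential $\psi_t$ is the residual of~\eqref{eq:eigen} tested against the features. One has to show that the limit $\psi_\star$ of $\psi_t$ vanishes. The strategy, which we keep, goes back to Chizat and Bach~\cite{CB}. If $\psi_\star$ is negative somewhere, Sard's theorem provides a regular negative sublevel set. Neurons lying in this set with $a>0$ at a late time stay there, and their output weights diverge. The delicate point is to find such neurons in the support of $\mu_t$, since those with $a<0$ are pushed out of the set.

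In~\cite{DE}, relative homology shows that the hidden parameters always cover the active region (Lemmas~12 and~13). An analysis of entrance times then determines the sign of $a$ (Theorem~6), and an analysis of exit times yields the escape (Proposition~8 and Corollary~1). Algebraic topology serves a similar purpose in~\cite{NP}. For unconstrained problems, Petit, Poon and Peyr\'e~\cite{PPP} have corrected and extended the construction of~\cite{CB}. They assume that $\mu_0$ has full support, which removes the delicate point but excludes the initial data of~\cite{DE}. Closest to our argument is the revised work of Ding, Chen, Li and Wright~\cite{DCLW} on residual networks. They start from the separation property of~\cite{CB} and show that some characteristic in the support enters an escape region, by a case analysis with stopping times in which a characteristic is traced backward. We also use separation and backward tracing. The papers~\cite{PPP,DCLW} deal in addition with unbounded level sets, which do not occur here.

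Our first contribution is to replace the study of entrances and exits by one inequality. For a suitable cutoff $h=f\circ\psi_\star\geq0$, some $\eta>0$ and all large $t$, \emph{every} solution of~\eqref{eq:char} satisfies
\[
\frac{d}{dt}\bigl(a\,h(\omega)\bigr)=-h\,\psi_t-a^2\,\nabla h\cdot\nabla\psi_t\geq\eta\,h .
\]
The output weight enters the derivative through its square, so its sign plays no role. Read backward in time, the inequality gives a neuron with the correct sign. Read forward, it makes that neuron and its neighbors escape. The only topological input is the intermediate value theorem. To our knowledge, this Lyapunov function has not been used before.

Our second contribution is a shorter construction of the flow. The velocity depends on the measure only through two integrals, namely the represented function and the tangent kernel operator (in the sense of~\cite{JGH}), and it is a rational function of them. In Lagrangian variables, which are classical for mean-field equations~\cite{Dob,NP}, the Cauchy--Lipschitz theorem therefore applies directly. No Wasserstein chain rule, stability estimate or parallel transport is needed.

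Together with a standard density argument, this proves Theorems~3, 4 and~5 of~\cite{DE} in full, without using any result of that paper. We do not revisit its statements on truncated minimizing movements, on which these three theorems do not depend.

Section~\ref{sec:prelim} describes the setting and Section~\ref{sec:main} states the results. Existence is proved in Section~\ref{sec:existence} and the convergence theorem in Section~\ref{sec:convergence}.

\medskip
\noindent\underline{\textbf{Notation:}} Constants written $C$ depend only on $d$, $\|W\|_{L^\infty}$ and the activation function. Statements of~\cite{DE} are numbered as in its revised arXiv version.

\section{Preliminaries and notation}\label{sec:prelim}

This section recalls the objects introduced in~\cite{DE}. We omit the regularization index $\tau$ and write $\lambda_\mu$ for the multiplier called $\sigma_\mu$ there.

\subsection{Problem setting}

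Fix $d\geq2$ and $W\in L^\infty(\Omega;\R)$. Let $H:=H^1(\Omega)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Two bounded self-adjoint operators $A$ and $J$ on $H$ are defined by
\[
\langle Au,v\rangle:=\int_\Omega(\nabla u\cdot\nabla v+Wuv)\,dx,\qquad
\langle Ju,v\rangle:=\int_\Omega uv\,dx .
\]
The energy is $\E(u):=\frac12\langle Au,u\rangle$, and the variational form of~\eqref{eq:eigen} is $Au=\lambda Ju$.

\subsection{Activation function}

The activation is any nonzero $\sigma\in C^\infty(\R)$ supported in an interval $[-\ell,\ell]$. The choice made in~\cite{DE} is
\[
\sigma(y)=\sigma_\tau(y+1)-\sigma_\tau(2y)+\sigma_\tau(y-1),\qquad\tau\geq1,
\]
where $\sigma_\tau$ is the convolution of $\max(y,0)$ with a smooth even probability density supported in $[-1/\tau,1/\tau]$. It is covered with $\ell=2$, because $\sigma_\tau(y)=\max(y,0)$ for $|y|\geq1$ and $\sigma(-1)=\sigma_\tau(0)>0$.

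Set
\[
M:=S^{d-1}\times\R,\qquad B:=S^{d-1}\times[-\sqrt d-\ell,\sqrt d+\ell].
\]
The feature attached to $\omega=(w,b)$ is $\varphi_\omega(x):=\sigma(w\cdot x+b)$. The map $\omega\mapsto\varphi_\omega$ is smooth from $\R^{d+1}$ to $H$. It vanishes on $M\setminus B$, since $|w\cdot x|\leq\sqrt d$ for $w\in S^{d-1}$ and $x\in\Omega$.

\subsection{Infinite-width networks and the constrained potential}

Let $\Theta:=\R\times M\subset\R^{d+2}$, with Riemannian gradient $\nabla_\Theta$. We write $\Prob_2(\Theta)$ for the probability measures on $\Theta$ with finite second moment, and $W_2$ for the Wasserstein distance built on the geodesic distance. For $\theta=(a,\omega)$ and $\mu\in\Prob_2(\Theta)$, put
\[
\Phi(\theta):=a\varphi_\omega,\qquad u_\mu:=\int_\Theta\Phi\,d\mu\in H,\qquad m(\mu):=\int_\Theta a^2\,d\mu .
\]
The constraint set is $X:=\{\mu\in\Prob_2(\Theta):\|u_\mu\|_{L^2(\Omega)}=1\}$. At $\mu\in X$, the first variations of the energy and of the constraint are $V_\mu:=\langle Au_\mu,\Phi\rangle$ and $C_\mu:=\langle Ju_\mu,\Phi\rangle$. The multiplier and the constrained potential are
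\[
\lambda_\mu:=\frac{\langle\nabla_\Theta V_\mu,\nabla_\Theta C_\mu\rangle_{L^2(\mu)}}{\|\nabla_\Theta C_\mu\|^2_{L^2(\mu)}},
\qquad V^C_\mu:=V_\mu-\lambda_\mu C_\mu ,
\]
the denominator being positive by Lemma~\ref{lem:residual} below. In terms of the residual $r_\mu:=Au_\mu-\lambda_\mu Ju_\mu$,
\[
V^C_\mu(a,\omega)=a\,\psi_\mu(\omega),\qquad \psi_\mu(\omega):=\langle r_\mu,\varphi_\omega\rangle .
\]
Thus $\psi_\mu$ is smooth on $M$ and vanishes outside $B$. The integral curves of $-\nabla_\Theta V^C_{\mu_t}$ are the solutions of~\eqref{eq:char} with $\psi_t=\psi_{\mu_t}$, where $\nabla$ is the Riemannian gradient on $M$.

\section{Main theoretical results}\label{sec:main}

\subsection{Existence of the constrained gradient curve}

The first statement contains \cite[Theorem~3]{DE}, together with uniqueness.

\begin{theorem}[Existence and uniqueness]\label{th:existence}
For every compactly supported $\mu_0\in X$, exactly one $W_2$-continuous curve $(\mu_t)_{t\geq0}$ in $X$ starts from $\mu_0$ and solves
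\begin{equation}\label{eq:pde}
\partial_t\mu_t-\operatorname{div}\bigl(\mu_t\nabla_\Theta V^C_{\mu_t}\bigr)=0
\qquad\text{in }\mathcal D'((0,\infty)\times\Theta).
\end{equation}
On each bounded time interval, this curve is Lipschitz and its supports lie in a fixed compact set. It satisfies $\mu_t=\chi(t,0,\cdot)_\#\mu_0$, where $\chi$ is the flow of $-\nabla_\Theta V^C_{\mu_t}$. The energy $\E(u_{\mu_t})$ is nonincreasing and, with $E_0:=\E(u_{\mu_0})+\frac12\|W\|_{L^\infty}$,
\begin{equation}\label{eq:apriori}
\int_0^\infty\|\nabla_\Theta V^C_{\mu_t}\|^2_{L^2(\mu_t)}\,dt\leq E_0,
\qquad
\sqrt{m(\mu_t)}\leq\sqrt{m(\mu_0)}+\sqrt{E_0t}.
\end{equation}
\end{theorem}

\subsection{Convergence to an eigenfunction}

The condition on the initial measure is that of~\cite{DE}.

\begin{hypothesis}\label{hyp}
The measure $\mu_0\in X$ has a compact support containing $\{0\}\times B$.
\end{hypothesis}

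The main theorem, which is \cite[Theorems~4 and~5]{DE}, reads as follows.

\begin{theorem}[Identification of the limit]\label{th:main}
Under Hypothesis~\ref{hyp}, suppose that the curve of Theorem~\ref{th:existence} has a $W_2$-limit $\mu^\star$ as $t\to\infty$. Then $\mu^\star\in X$ and $V^C_{\mu^\star}\equiv0$ on $\Theta$. Moreover, for any $\mu\in X$ with $V^C_\mu\equiv0$, and in particular for $\mu=\mu^\star$, the function $u_\mu$ is an eigenfunction of~\eqref{eq:eigen} with eigenvalue $\lambda_\mu$.
\end{theorem}

The same proof applies when the measures are not known to converge.

\begin{corollary}\label{cor}
Under Hypothesis~\ref{hyp}, suppose only that $u_{\mu_t}\to u^\star$ in $L^2(\Omega)$ and $\lambda_{\mu_t}\to\lambda^\star\in\R$. Then $u^\star$ is a normalized eigenfunction of~\eqref{eq:eigen} with eigenvalue $\lambda^\star$.
\end{corollary}

\section{Proof of existence}\label{sec:existence}

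\subsection{Tangent kernel and Lagrange multiplier}

For $\theta=(a,w,b)\in\R^{d+2}$, define a bounded linear map $D(\theta):H\to\R^{d+2}$ by
\begin{equation}\label{eq:D}
D(\theta)v:=\Bigl(\langle v,\varphi_\omega\rangle,\ 
a\,(|w|^2I-ww^\top)\nabla_w\langle v,\varphi_\omega\rangle,\ 
a\,\partial_b\langle v,\varphi_\omega\rangle\Bigr).
\end{equation}
It depends smoothly on $\theta$. For $\theta\in\Theta$ we have $D(\theta)v=\nabla_\Theta\langle v,\Phi\rangle(\theta)$ and $\|D(\theta)\|\leq C(1+|a|)$. The tangent kernel operator is $G_\mu:=\int_\Theta D^*D\,d\mu\in\mathcal L(H)$. For $(u,G)=(u_\mu,G_\mu)$, the multiplier and the residual are given by
\begin{equation}\label{eq:rational}
\lambda=\frac{\langle GAu,Ju\rangle}{\langle GJu,Ju\rangle},\qquad r=Au-\lambda Ju .
\end{equation}

\begin{lemma}[Bound and continuity of the residual]\label{lem:residual}
For $\mu\in X$, the denominator in~\eqref{eq:rational} is positive and $\|r_\mu\|\leq C(1+m(\mu))^4$. The set $X$ is $W_2$-closed, and $\mu\mapsto\psi_\mu$ is continuous from $(X,W_2)$ to $C^2(M)$.
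\end{lemma}

\begin{proof}
As in \cite[Lemma~3]{DE}, linearity in $a$ and the Cauchy--Schwarz inequality give
\[
1=\int_\Theta C_\mu\,d\mu=\int_\Theta a\,\partial_aC_\mu\,d\mu
\leq m(\mu)^{1/2}\,\langle G_\mu Ju_\mu,Ju_\mu\rangle^{1/2}.
\]
The denominator is therefore at least $1/m(\mu)$. The bound on $r_\mu$ follows, since $\|u_\mu\|\leq Cm(\mu)^{1/2}$ and $\|G_\mu\|\leq C(1+m(\mu))$.

Let $F$ be $\Phi$ or $D^*D$, so that $F$ is smooth and $\|F\|\leq C(1+a^2)$ on $\Theta$. For a smooth compactly supported cutoff $\zeta$, the map $\zeta F$ is Lipschitz, and so is $\mu\mapsto\int\zeta F\,d\mu$ for $W_2$. Along a $W_2$-convergent sequence, second moments are uniformly integrable \cite[Definition~6.8 and Theorem~6.9]{Villani}, so the remainder $\int(1-\zeta)F\,d\mu$ can be made uniformly small. Hence $u_\mu$ and $G_\mu$ are continuous in $\mu$. It follows that $X$ is closed and, by~\eqref{eq:rational}, that $r_\mu$ is continuous on $X$. Finally, $\|\psi_\mu-\psi_\nu\|_{C^2(M)}\leq C\|r_\mu-r_\nu\|$.
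\end{proof}

\subsection{Characteristic flow}\label{sec:flow}

Consider any family of potentials such that
\begin{equation}\label{eq:family}
t\mapsto\psi_t\ \text{ is continuous from $[0,\infty)$ to $C^2(M)$},\qquad \psi_t=0\ \text{ on }M\setminus B .
\end{equation}
Along a solution of~\eqref{eq:char} on a bounded time interval, $\dot a$ is bounded, hence so are $a$ and $\dot\omega$. Solutions thus exist for all $t\geq0$ and define a $C^1$ flow: $\chi(t,s,\theta)$ is the position at time $t$ of the characteristic passing through $\theta$ at time $s$. Points with $\omega\notin B$ are at rest. By Lemma~\ref{lem:residual}, every continuous curve $(\mu_t)_{t\geq0}$ in $X$ gives such a family, namely $\psi_t=\psi_{\mu_t}$.

\subsection{Construction and uniqueness of the curve}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
\emph{Step 1: local solution.}
Let $K:=\Supp(\mu_0)$. For $Y$ in the Banach space $\mathcal Y:=C(K;\R^{d+2})$, set
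\[
u(Y):=\int_K\Phi\circ Y\,d\mu_0,\qquad G(Y):=\int_K(D^*D)\circ Y\,d\mu_0 .
\]
Both maps are Lipschitz on bounded sets. Hence~\eqref{eq:rational} defines a locally Lipschitz map $r(Y)$ on the open set $\mathcal U\subset\mathcal Y$ where its denominator is positive.

Call $Y$ \emph{admissible} if $Y(K)\subset\Theta$ and $\|u(Y)\|_{L^2(\Omega)}=1$. Admissible maps form a closed subset of $\mathcal Y$. They belong to $\mathcal U$ by Lemma~\ref{lem:residual}, and they satisfy $r(Y)=r_{Y_\#\mu_0}$. By the Cauchy--Lipschitz theorem, the problem
\begin{equation}\label{eq:ode}
\dot Y_t(\theta)=-D(Y_t(\theta))\,r(Y_t),\qquad Y_0=\mathrm{id}_K,
\end{equation}
has a unique maximal solution in $\mathcal U$, defined on some interval $[0,T_*)$. We write $u_t$, $G_t$, $r_t$ for the values of $u$, $G$, $r$ at $Y_t$, and we set $\mu_t:=(Y_t)_\#\mu_0$.

\medskip
\noindent\emph{Step 2: constraint and dissipation.}
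The middle component of~\eqref{eq:D} is orthogonal to $w$, so $Y_t(K)\subset\Theta$. For every $v\in H$,
\[
\langle v,\dot u_t\rangle=\int_K D(Y_t)v\cdot\dot Y_t\,d\mu_0=-\langle v,G_tr_t\rangle .
\]
By~\eqref{eq:rational}, $\langle Ju_t,G_tr_t\rangle=0$. Taking $v=Ju_t$ and then $v=Au_t$, we obtain
\[
\frac d{dt}\|u_t\|^2_{L^2(\Omega)}=0,\qquad
\frac d{dt}\E(u_t)=-\langle r_t,G_tr_t\rangle=-\|\dot Y_t\|^2_{L^2(\mu_0)} .
\]
Thus $Y_t$ is admissible, $\dot Y_t=-\nabla_\Theta V^C_{\mu_t}\circ Y_t$, and $\E(u_t)\geq-\frac12\|W\|_{L^\infty}$. Integration in time gives the first bound in~\eqref{eq:apriori} on $[0,T_*)$. The second follows from
\[
\sqrt{m(\mu_t)}-\sqrt{m(\mu_0)}\leq\int_0^t\|\dot Y_s\|_{L^2(\mu_0)}\,ds\leq\sqrt{E_0t}.
\]

\medskip
\noindent\emph{Step 3: global solution.}
Suppose that $T_*<\infty$. Then $m(\mu_t)$ is bounded, and so is $r_t$ by Lemma~\ref{lem:residual}. The components of $Y_t$ satisfy $|\dot a|\leq C\|r_t\|$ and $|\dot\omega|\leq C|a|\|r_t\|$, so $\dot Y_t$ is bounded in $\mathcal Y$. As $t\uparrow T_*$, the map $Y_t$ therefore tends to an admissible map, from which the solution can be continued. This contradiction shows that $T_*=\infty$.

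Since $t\mapsto Y_t$ is $C^1$ in $\mathcal Y$, the curve $\mu_t$ is Lipschitz and has uniformly bounded supports on bounded time intervals. By Step~2, $Y_t=\chi(t,0,\cdot)|_K$. Differentiating $\int_K\zeta(t,Y_t)\,d\mu_0$ for a test function $\zeta$ gives~\eqref{eq:pde}.

\medskip
\noindent\emph{Step 4: uniqueness.}
Let $(\nu_t)$ be a continuous solution in $X$ with $\nu_0=\mu_0$, and let $\widetilde\chi$ be its flow from Section~\ref{sec:flow}. For $\zeta\in C_c^\infty(\Theta)$, the function $(s,\theta)\mapsto\zeta(\widetilde\chi(t,s,\theta))$ is $C^1$, has compact support in $[0,t]\times\Theta$, and is constant along characteristics. Testing the equation against it gives $\nu_t=\widetilde\chi(t,0,\cdot)_\#\mu_0$. Hence $\widetilde\chi(t,0,\cdot)|_K$ is admissible and solves~\eqref{eq:ode}. It must equal $Y_t$, so $\nu_t=\mu_t$.
\end{proof}

\section{Proof of convergence}\label{sec:convergence}

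\subsection{A Lyapunov function and the escape of characteristics}

We use the Morse--Sard theorem~\cite{Sard} in the following form: the critical values of a $C^\infty$ real function on a finite-dimensional manifold form a Lebesgue null set. The next proposition is the core of the proof, and it concerns only the system~\eqref{eq:char}.

\begin{proposition}[Escape]\label{prop:escape}
Let $(\psi_t)$ satisfy~\eqref{eq:family} and converge in $C^1(M)$, as $t\to\infty$, to a smooth function $\psi_\star\not\equiv0$. Then there are $\eta,t_1>0$ and an open set $U\subset\Theta$ meeting $\{0\}\times B$ such that every characteristic starting in $U$ at time $0$ satisfies
\[
|a(t)|\geq\eta\,(t-t_1)\qquad\text{for all }t\geq t_1 .
\]
\end{proposition}

\begin{proof}
The system~\eqref{eq:char} is invariant under $(a,\psi_t)\mapsto(-a,-\psi_t)$. We may thus assume that $\psi_\star(\omega_\star)<0$ for some $\omega_\star$, which necessarily lies in $B$.

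\medskip
\noindent\emph{Step 1: the Lyapunov function.}
The critical values of $\psi_\star$ form a null set, which is closed because $\psi_\star$ has compact support. Choose $\psi_\star(\omega_\star)<\alpha<\beta<0$ such that $[\alpha,\beta]$ contains none of them. Let $f$ be smooth and nonincreasing, with $f=1$ on $(-\infty,\alpha]$ and $f=0$ on $[\beta,\infty)$. Define
\[
h:=f\circ\psi_\star,\qquad Q(a,\omega):=a\,h(\omega),\qquad\eta:=-\beta/2 .
\]
On the compact set $\{\alpha\leq\psi_\star\leq\beta\}$, the gradient $\nabla\psi_\star$ does not vanish, so $\nabla\psi_\star\cdot\nabla\psi_t>0$ there for large $t$. Outside this set, $\nabla h=f'(\psi_\star)\nabla\psi_\star$ is zero. Also, $\psi_\star<-2\eta$ wherever $h>0$. Hence there is $t_0\geq0$ such that, for $t\geq t_0$,
\[
\nabla h\cdot\nabla\psi_t\leq0\ \text{ on }M,\qquad \psi_t\leq-\eta\ \text{ on }\{h>0\}.
\]
Consequently, along every characteristic and for all $t\geq t_0$,
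\begin{gather}
\dot Q=-h\,\psi_t-a^2\,\nabla h\cdot\nabla\psi_t\geq\eta\,h\geq0,\label{eq:mono}\\
\dot a\geq\eta\quad\text{whenever }Q\neq0.\label{eq:speed}
\end{gather}

\medskip
\noindent\emph{Step 2: a characteristic from $\{0\}\times B$ reaches $\{Q>0\}$.}
Let $\Lambda:=\sup_{t\geq0}\|\psi_t\|_{L^\infty}<\infty$, so that $|\dot a|\leq\Lambda$ at all times. Fix $t_1$ with $\eta(t_1-t_0)>\Lambda t_0$. The $a$-component of $\chi(0,t_1,(z,\omega_\star))$ is continuous in $z\in\R$ and differs from $z$ by at most $\Lambda t_1$, so it vanishes for some $z$. This gives a characteristic with
\[
a(0)=0,\qquad\omega(t_1)=\omega_\star .
\]
It has $\omega(0)\in B$, since points with $\omega\notin B$ are at rest. As $h(\omega_\star)=1$, we have $Q(t_1)=a(t_1)$ and $\dot Q(t_1)\geq\eta$ along it. If $a(t_1)\leq0$, then~\eqref{eq:mono} forces $Q<0$ on $[t_0,t_1)$, and~\eqref{eq:speed} yields
\[
a(t_1)\geq a(t_0)+\eta(t_1-t_0)\geq-\Lambda t_0+\eta(t_1-t_0)>0,
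\]
which is absurd. So $Q(t_1)>0$.

\medskip
\noindent\emph{Step 3: escape.}
The open set $U:=\{\theta\in\Theta:Q(\chi(t_1,0,\theta))>0\}$ meets $\{0\}\times B$ by Step~2. A characteristic starting in $U$ has $a(t_1)>0$, and it keeps $Q>0$ on $[t_1,\infty)$ by~\eqref{eq:mono}. By~\eqref{eq:speed}, it satisfies $a(t)\geq\eta(t-t_1)$ for $t\geq t_1$.
\end{proof}

\subsection{Identification of the limit}

The passage from a vanishing potential to an eigenfunction requires the density of the features. We include the classical Fourier argument (compare~\cite{Hornik}).

\begin{lemma}[Density of the features]\label{lem:density}
If $r\in H$ and $\langle r,\varphi_\omega\rangle=0$ for all $\omega\in M$, then $r=0$.
\end{lemma}

\begin{proof}
For $s\in\R$ and $w\in S^{d-1}$, we have in the complexification of $H$
\[
\int_\R e^{-isb}\varphi_{(w,b)}\,db=\widehat\sigma(s)\,e^{isw\cdot x},
\qquad\widehat\sigma(s):=\int_\R e^{-isy}\sigma(y)\,dy .
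\]
The function $\widehat\sigma$ is entire and nonzero, so its zeros are isolated. Hence $r$ is orthogonal to $e^{i\xi\cdot x}$ for a dense set of $\xi\in\R^d$, and by continuity for all $\xi$. Differentiating at $\xi=0$ shows that $r$ is orthogonal to the polynomials, which are dense in $H^1([0,1]^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:residual}, $\mu^\star\in X$ and $\psi_{\mu_t}\to\psi_{\mu^\star}$ in $C^1(M)$. Suppose that $\psi_{\mu^\star}\not\equiv0$, and take $U,\eta,t_1$ from Proposition~\ref{prop:escape}. By Hypothesis~\ref{hyp}, the open set $U$ meets $\Supp(\mu_0)$, so $\mu_0(U)>0$. Since $\mu_t=\chi(t,0,\cdot)_\#\mu_0$,
\begin{equation}\label{eq:growth}
m(\mu_t)\geq\mu_0(U)\,\eta^2(t-t_1)^2\qquad\text{for }t\geq t_1 .
\end{equation}
This contradicts~\eqref{eq:apriori}. Therefore $V^C_{\mu^\star}=a\,\psi_{\mu^\star}\equiv0$.

If $\mu\in X$ and $V^C_\mu\equiv0$, then $r_\mu=0$ by Lemma~\ref{lem:density}. This means that $Au_\mu=\lambda_\mu Ju_\mu$, with $\|u_\mu\|_{L^2(\Omega)}=1$.
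\end{proof}

The idea of assuming only that the potential converges, and of playing the escape against an a priori bound on the growth of moments, is taken from Wojtowytsch's study of ReLU networks~\cite{Woj}.

\begin{proof}[Proof of Corollary~\ref{cor}]
The constraint and the decay of the energy bound $u_{\mu_t}$ in $H$. Hence $u^\star\in H$, $\|u^\star\|_{L^2(\Omega)}=1$, and $r_{\mu_t}$ converges weakly in $H$ to $r^\star:=Au^\star-\lambda^\star Ju^\star$, while staying bounded for large $t$. Such convergence is uniform against compact subsets of $H$, in particular against the features $\varphi_\omega$, $\omega\in B$, and their first derivatives in $\omega$. So $\psi_{\mu_t}$ tends in $C^1(M)$ to the smooth function $\psi_\star(\omega):=\langle r^\star,\varphi_\omega\rangle$. If $\psi_\star\not\equiv0$, Proposition~\ref{prop:escape} again gives~\eqref{eq:growth}, contradicting~\eqref{eq:apriori}. Thus $\psi_\star\equiv0$, and $r^\star=0$ by Lemma~\ref{lem:density}.
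\end{proof}

\section{Conclusion and perspectives}

The identification theorem of Dus and Ehrlacher follows from the monotonicity of $a\,h(\omega)$ along characteristics. Neither the Schr\"odinger operator nor the normalization appears in Proposition~\ref{prop:escape}, so it applies equally to other energies and constraints whose characteristics have the form~\eqref{eq:char} with smooth potentials supported in $B$.

As in~\cite{DE}, the result is conditional: we prove neither that the flow converges nor that its limit is the ground state. We also leave open whether a similar Lyapunov function simplifies the cases of unbounded level sets and vector output weights studied in~\cite{PPP}.

\end{document}
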